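\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{na}[theorem]{}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
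\newcommand{\sY}{\mathscr{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ind}{ind}
\newcommand{\ot}{[\tfrac1\tau]}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\oG}{\omega_{*,\bG}}
\newcommand{\oT}{\omega_{*,\bT}}

\begin{document}
\title{An expansion formula for cobordism classes of $\bG$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Preygel proved that, for reductive $\bG$, double point cobordism of varieties with $\bG$-bundles is rationally an extension of scalars of algebraic cobordism, and that over a point it agrees rationally with $\MU_*(B\bG)$. This note gives a simpler proof. One computation on a product of projective bundles expands the class of any $\bG$-bundle in terms of a fixed list of classes over the point, with characteristic classes as coefficients. The expansion is an explicit inverse to the K\"unneth map. Only the torsion index has to be inverted, and the theorem of Lee and Pandharipande for tori is a special case rather than an input.
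\end{abstract}
\maketitle

\section{Introduction}
Cobordism of varieties with bundles was developed in three steps:
\begin{itemize}
\item Levine and Morel \cite{LM} constructed algebraic cobordism, and Levine and Pandharipande \cite{LevP} presented it as the group $\omega_*(X)$ of smooth varieties projective over $X$, modulo double point relations.
\item Lee and Pandharipande \cite{LeeP} let these varieties carry a vector bundle or a list of line bundles. They computed the resulting groups over a point and proved a K\"unneth formula for general $X$.
\item Preygel \cite{Pr} treated the groups $\oG(X)$ attached to principal bundles under any reductive group $\bG$, by reducing to the theorem of \cite{LeeP} for a maximal torus.
\end{itemize}
Here we derive the results of \cite{Pr} directly from the basic properties of $\omega_*$.

\subsection{Rational results}
Throughout, $k$ is algebraically closed of characteristic zero and $X$ is a separated $k$-scheme of finite type. The group $\bG$ is reductive and possibly disconnected, with maximal torus $\bT$ of rank $r$ and Weyl group $W=N_\bG(\bT)/\bT$. We write $\oG=\oG(\pt)$ and $\LL=\omega_*(\pt)$.

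\begin{theorem}[Main Theorem of \cite{Pr}]\label{thm:main}\mbox{}
\begin{enumerate}
\item The external product
\[ \gamma^X_\bG:\omega_*(X)\otimes_\LL\oG\longrightarrow\oG(X),\qquad y\otimes z\longmapsto y\times z, \]
becomes an isomorphism after tensoring with $\QQ$.
\item For $k\subset\CC$, so does the realization map $\vartheta_\bG:\oG\to\MU_*(B\bG(\CC))$.
\end{enumerate}
\end{theorem}

In \cite{Pr} this is deduced from the next statement, in which $/W$ denotes coinvariants. For us that statement is a by-product.

\begin{theorem}[\cite{Pr}]\label{thm:coinv}
Extension of structure group gives an isomorphism $\ind:\oT(X)_\QQ/W\to\oG(X)_\QQ$.
\end{theorem}

\subsection{Better-than-rational results}
Let $\tau$ be the torsion index of $\bG$ (\S\ref{ss:torsion}). All our proofs rest on the following formula. For a characteristic class $c$, write $\ip{c}{[\pi:Y\to X,\sP]}=\pi_*c(\sP)$.

\begin{theorem}[Expansion formula]\label{thm:exp}
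There are elements $b_m\in\omega_{|m|,\bG}$, induced from $\bT$, and characteristic classes $\kappa_m$ of degree $|m|$ with coefficients in $\ZZ\ot$, both indexed by $m\in\ZZ_{\geq0}^r$, such that
\begin{equation}\label{eq:exp}
z=\sum_m\ip{\kappa_m}{z}\times b_m\qquad\text{for all $X$ and all $z\in\oG(X)\ot$.}
\end{equation}
\end{theorem}

The sum is finite, since $\ip{\kappa_m}{-}$ lowers dimension by $|m|$. The formula also yields the finer results of \cite[\S1.2]{Pr}, together with a statement about $\vartheta_\bG$ that is given there only over $\QQ$.

\begin{theorem}\label{thm:better}
Put $\Lambda=\LL\ot$ and $S=\Omega^*(B\bT)\ot=\Lambda\ps{t_1,\dots,t_r}$.
\begin{enumerate}
\item $\gamma^X_\bG\ot$ is an isomorphism.
\item $\oG^{Zar}(X)\ot\to\oG(X)\ot$ is an isomorphism, where the source is defined using Zariski-locally trivial bundles.
\item $\oG\ot$ is a direct summand of the free $\Lambda$-module $\oT\ot$, and is isomorphic to $(\oT\ot/W)/\mathrm{torsion}$.
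\item The $\Lambda$-dual of $\oG\ot$ is $S^W\simeq\Omega^*(B\bG)\ot$, and the kernel of $\oT\ot\to\oG\ot$ is the annihilator of $S^W$.
\item For $k\subset\CC$, $\vartheta_\bG\ot$ is an isomorphism.
\end{enumerate}
\end{theorem}

A special reductive group has $\tau=1$ \cite{Gr}, so for such groups these statements hold integrally.

\subsection{Relation to earlier proofs}
The only earlier proofs for general $\bG$ that we know of are in \cite[\S\S6--7]{Pr}. They have three layers. The first is the computation of $\oT(X)$ in \cite{LeeP}, which finds generators by an induction over degenerations to the normal cone and proves their independence with Chern invariants. The second is an isomorphism $\oT(X)\simeq\omega_{*,\bB}(X)$ for a Borel subgroup $\bB$. The third passes from $\bB$ to $\bG$ by means of operations on these groups and the graded Nakayama lemma. In \cite[\S6]{Pr} this last layer also uses multisections of flag bundles and the computation of $\Omega^*(B\bG)_\QQ$.

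Proposition~\ref{prop:borel} below replaces the first two layers. Its proof factors $\xi^{n+1}-x^{n+1}$ and twists one cocycle; there is no induction, and no degeneration is constructed. Because the outcome is an exact and natural identity, the third layer becomes a single pushforward, and the injectivity of $\gamma^X_\bG$ follows from the same identity as its surjectivity. In particular Theorem~\ref{thm:main}(i) needs no linear independence statement, no Weyl group and no classifying space. Our inputs for Theorem~\ref{thm:main} are Propositions~\ref{prop:lm} and~\ref{prop:top} and the elementary structure of $\bB$ and $\bG/\bB$, on which the earlier proofs also rely.

Several ingredients are borrowed. Pushing forward a class of fiber degree $\tau$ along the flag bundle goes back to Grothendieck \cite{Gr} (see also \cite{To}), and is used in \cite[\S7.1]{Pr}. The idea of contracting $\bB$ onto $\bT$ by dominant cocharacters is taken from \cite[\S5.1]{Pr}; Lemma~\ref{lem:twist} carries it out along several divisors at once. Lemma~\ref{lem:pair} is a special case of \cite[\S4.2]{Pr}, and the comparison with topology through $W$-coinvariants follows \cite[\S6.3]{Pr}. For a single line bundle $L$, an expansion of $[Y,L]$ in powers of $c_1(L)$ was obtained by Annala and Yokura by iterating a double point relation; see \cite{AY} and \cite[Lemma~3.1]{An1}. Annala \cite[\S4]{An2} uses the bundles $\PP(E\oplus\cO^n)$ to prove a projective bundle formula, and Annala and Iwasa \cite[\S4.3]{AI} prove a related comparison of $\PP^\infty$ with the Picard stack. What we add is the direct computation for $\bB$-bundles and the resulting formula \eqref{eq:exp}. No result of \cite{Pr} or \cite{LeeP} is assumed.

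\subsection{Plan of the paper}
Section~\ref{sec:bg} lists the facts we quote. Section~\ref{sec:char} defines the $\kappa_m$. Section~\ref{sec:borel} defines the $b_m$ and contains the main computation. Section~\ref{sec:proof} proves Theorems~\ref{thm:exp}, \ref{thm:main} and~\ref{thm:coinv}. Section~\ref{sec:better} completes Theorem~\ref{thm:better} and is not needed for the other results.

\subsection{Notation}\mbox{}
\begin{itemize}
\item $\Sm_k$: smooth quasi-projective $k$-schemes.
\item $\bT\subset\bB\subset\bG_0$: the maximal torus, a Borel subgroup, and the identity component of $\bG$. We put $d=\dim\bG/\bB$.
\item $\sQ_\bG$: the $\bG$-bundle induced by a $\bB$-bundle or $\bT$-bundle $\sQ$.
\item $|m|=\sum m_i$, $x^m=\prod x_i^{m_i}$ and $\Pi_m=\PP^{m_1}\times\dots\times\PP^{m_r}$, for $m\in\ZZ_{\geq0}^r$. Multi-indices are ordered componentwise.
\item $\PP(E)$: the bundle of lines in $E$. Evident pullbacks are often omitted.
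\end{itemize}

\section{Background}\label{sec:bg}
\subsection{The torsion index}\label{ss:torsion}
\begin{na}\label{na:coord}
We identify $\bT$ with $\GG_m^r$ so that every root of $\bT$ in $\bB$ is a monomial in which \emph{all $r$ exponents are positive}. This amounts to choosing a basis of strictly dominant cocharacters. To find one, extend a primitive strictly dominant cocharacter to a basis, and add a large multiple of it to each of the other basis vectors.

A $\bT$-bundle is now a list of $r$ line bundles. Through $\bB\to\bT$, a $\bB$-bundle also determines line bundles $L_1,\dots,L_r$. We always write $x_i=c_1(L_i)$.
\end{na}

\begin{na}\label{na:a}
The $\bB$-bundle $\bG_0\to\bG_0/\bB$ gives a ring map $\ZZ[t_1,\dots,t_r]\to\CH^*(\bG_0/\bB)$, $t_i\mapsto x_i$, with finite cokernel \cite{Gr}. The \emph{torsion index} $\tau$ is the exponent of this cokernel times the order of $\bG/\bG_0$. The bundle $\bG\to\bG/\bB$ is a disjoint union of left translates of $\bG_0\to\bG_0/\bB$. We may therefore fix a homogeneous polynomial $a\in\ZZ[t_1,\dots,t_r]$ of degree $d$ with
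\[ \int_{\bG/\bB}a(x)=\tau. \]
Nothing else about $\tau$ will be used.
\end{na}

\subsection{Algebraic cobordism}
\begin{defn}\label{defn:omega}
The group $\oG(X)$ is generated by isomorphism classes $[\pi:Y\to X,\sP]$, where $Y\in\Sm_k$, $\pi$ is projective, and $\sP$ is an \'etale-locally trivial principal $\bG$-bundle on $Y$. It is graded by $\dim Y$, and disjoint union is addition. There is a relation for each $\bG$-bundle $\sP$ on a double point degeneration over $X$. The latter is a projective morphism $(\pi,\rho):\sY\to X\times\PP^1$, with $\sY\in\Sm_k$ of pure dimension, such that $\sY_0=\rho^{-1}(0)$ is a smooth divisor and $\rho^{-1}(1)=A+A'$ is a sum of two smooth transverse divisors. Consider the cycle
\[ R=[\sY_0\to\sY]-[A\to\sY]-[A'\to\sY]+[\PP(\cO\oplus N_{A\cap A'/A})\to\sY]. \]
The relation says that $R$ becomes zero when each term is given the pullback of $\sP$ and is mapped to $X$ by $\pi$. The trivial group gives $\omega_*(X)$.
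\end{defn}

\begin{na}
A $\bG$-bundle $\sP$ on $Y$ can be pulled back to every cycle and every degeneration over $Y$. This defines an $\LL$-linear map
\[ -\bullet\sP:\omega_*(Y)\to\oG(Y),\qquad [f:Y'\to Y]\bullet\sP=[f,f^*\sP]. \]
On generators one sees that $f_*(y\bullet f^*\sP)=(f_*y)\bullet\sP$ for projective $f$, and that $(y'\times y)\bullet\pr_2^*\sP=y'\times(y\bullet\sP)$.
\end{na}

For $Y\in\Sm_k$ put $\Omega^j(Y)=\omega_{\dim Y-j}(Y)$, component by component. This vanishes for $j>\dim Y$.

\begin{prop}[Levine--Morel \cite{LM}, Levine--Pandharipande \cite{LevP}]\label{prop:lm}\mbox{}
\begin{enumerate}
\item $\Omega^*$ is an oriented cohomology theory on $\Sm_k$. In particular it is a contravariant functor to graded rings, and projective pushforward satisfies the projection formula and transverse base change.
\item $c_1(\cO(D))=[D\to Y]$ for a smooth divisor $D\subset Y$, and $c_1(L\otimes L')=c_1(L)+_Fc_1(L')$ for a formal group law $F$ over $\LL$.
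\item $F$ identifies $\LL$ with the Lazard ring, which is a polynomial ring over $\ZZ$.
\item There is an isomorphism of oriented theories $\Omega^*/\LL_{>0}\Omega^*\simeq\CH^*$.
\item For $k\subset\CC$, taking complex points gives a morphism of oriented theories $\Omega^*(Y)\to\MU^{2*}(Y(\CC))$, and identifies $\LL$ with $\MU_*(\pt)$.
\end{enumerate}
\end{prop}

\subsection{Complex bordism}
\begin{constr}
For $k\subset\CC$, the $\LL$-linear map $\vartheta_\bG$ sends $[Y,\sP]$ to the bordism class of the classifying map $Y(\CC)\to B\bG(\CC)$. It doubles degrees. To see that it respects the relations, note that $R=0$ in $\omega_*(\sY)$, because $(\id,\rho)$ is a double point degeneration over $\sY$. By Proposition~\ref{prop:lm}(v) and Poincar\'e duality, $R$ vanishes in $\MU_*(\sY(\CC))$, and hence so does its image in $\MU_*(B\bG(\CC))$.
\end{constr}

\begin{prop}[classical]\label{prop:top}\mbox{}
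\begin{enumerate}
\item The inclusions $\Pi_m(\CC)\subset(\CC\PP^\infty)^r=B\bT(\CC)$ form a basis of $\MU_*(B\bT(\CC))$ over $\MU_*(\pt)$.
\item The natural map $\MU_*(B\bT(\CC))_\QQ/W\to\MU_*(B\bG(\CC))_\QQ$ is an isomorphism.
\end{enumerate}
\end{prop}

Part (i) follows from the Atiyah--Hirzebruch spectral sequence, since these classes map to a basis of integral homology. As $\MU_*(-)_\QQ\simeq H_*(-;\QQ)\otimes\MU_*(\pt)$, part (ii) is Borel's theorem \cite{Bo} when $\bG$ is connected. The general case follows by transfer for the covering $B\bG_0(\CC)\to B\bG(\CC)$, since $N_\bG(\bT)$ meets every component of $\bG$.

\section{Characteristic classes for $\bG$-bundles}\label{sec:char}
\subsection{The pairing}
A \emph{characteristic class} $c$ assigns an element $c(\sP)\in\Omega^*(Y)\ot$ to each $\bG$-bundle $\sP$ on each $Y\in\Sm_k$, compatibly with isomorphisms and pullbacks.

\begin{lemma}\label{lem:pair}
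The rule $\ip{c}{[\pi,\sP]}=\pi_*c(\sP)$ defines a homomorphism $\oG(X)\ot\to\omega_*(X)\ot$. It satisfies $\ip{c}{y\times z}=y\times\ip{c}{z}$ for every $X'$ and $y\in\omega_*(X')$. In particular it is $\LL$-linear.
\end{lemma}
\begin{proof}
Take a relation as in Definition~\ref{defn:omega}. A term $[f]$ of $R$ contributes $\pi_*f_*f^*c(\sP)=\pi_*(c(\sP)\cdot[f])$. So the relation is sent to $\pi_*(c(\sP)\cdot R)$, which vanishes because $R=0$ in $\omega_*(\sY)$. The product rule follows from $c(\pr_2^*\sP)=1\times c(\sP)$.
\end{proof}

\subsection{The classes $\kappa_m$}
Let $\sP$ be a $\bG$-bundle on $Y\in\Sm_k$. The flag bundle $p:\sP/\bB\to Y$ is smooth of relative dimension $d$. It is projective, since its relative anticanonical bundle is relatively ample. The $\bB$-bundle $\sP\to\sP/\bB$ induces $p^*\sP$, and it gives classes $x_i\in\Omega^1(\sP/\bB)$.

\begin{lemma}\label{lem:unit}
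The class $u=p_*a(x)$ is a unit of $\Omega^0(Y)\ot$.
\end{lemma}
\begin{proof}
By \ref{na:a}, the image of $u$ in $\CH^0(Y)$ restricts to $\tau$ at each closed point, so it equals $\tau$. By Proposition~\ref{prop:lm}(iv), $u-\tau\in\sum_{j>0}\LL_j\,\Omega^j(Y)$. Hence $u-\tau$ is nilpotent, because $\Omega^j(Y)=0$ for $j>\dim Y$.
\end{proof}

\begin{defn}\label{defn:kappa}
Put $e=a(x)\,p^*u^{-1}$, so that $p_*e=1$, and set
\[ \kappa_m(\sP)=p_*(x^me)\in\Omega^{|m|}(Y)\ot. \]
Since $p$ is smooth, $p_*$ commutes with every base change in $\Sm_k$. So $\kappa_m$ is a characteristic class. For $\bG=\bT$ we have $\tau=1$ and $\kappa_m=x^m$.
\end{defn}

\section{Tori and Borels}\label{sec:borel}
\subsection{Twisting along divisors}
\begin{lemma}\label{lem:twist}
Let $\sQ$ be a $\bB$-bundle on $Z\in\Sm_k$, with line bundles $L_1,\dots,L_r$, and let $D_1,\dots,D_r$ be effective divisors on $Z$. There is a $\bB$-bundle $\sQ'$ on $Z$ such that
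\begin{enumerate}
\item on $Z\setminus\bigcup D_i$, it is isomorphic to $\sQ$;
\item on $\bigcap D_i$, it is induced by the $\bT$-bundle $(L_1(D_1),\dots,L_r(D_r))$.
\end{enumerate}
\end{lemma}
\begin{proof}
As a variety, $\bB$ is the product of $\bT$ and the root subgroups $U_\alpha\simeq\AA^1$, and conjugation by $s\in\bT$ multiplies the coordinate of $U_\alpha$ by $\alpha(s)$ \cite[\S\S8.1--8.2]{Sp}. By the choice made in \ref{na:coord}, the map $(s,g)\mapsto sgs^{-1}$ therefore extends to a morphism
\[ \AA^r\times\bB\to\bB,\qquad(s,g)\mapsto s*g, \]
and $0*g$ is the image $\bar g$ of $g$ in $\bT$.

The group $\bB$ is an iterated extension of copies of $\GG_m$ and $\GG_a$, so $\sQ$ is given by a cocycle $g_{\mu\nu}$ on a Zariski cover $(V_\mu)$. Refine the cover so that each $D_i$ has an equation on $V_\mu$, and collect these equations into a map $s_\mu:V_\mu\to\AA^r$. Then $\theta_{\mu\nu}=s_\mu/s_\nu$ is a $\bT$-valued cocycle for $(\cO(D_1),\dots,\cO(D_r))$. Set
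\[ g'_{\mu\nu}=(s_\mu*g_{\mu\nu})\,\theta_{\mu\nu}:V_\mu\cap V_\nu\to\bB. \]
On the dense open set $Z\setminus\bigcup D_i$ this equals $s_\mu g_{\mu\nu}s_\nu^{-1}$. Hence it is a cocycle on all of $Z$, and its bundle $\sQ'$ satisfies (i). On $\bigcap D_i$ it equals $\bar g_{\mu\nu}\theta_{\mu\nu}$, which gives (ii).
\end{proof}

\subsection{The classes $b_m$}
\begin{constr}\label{constr:b}
The series $v-_Fw$ vanishes for $v=w$ and has linear part $v-w$, so it is $v-w$ times a unit of $\LL\ps{v,w}$. Write
\[ v-w=(v-_Fw)\,h(v,w),\qquad h(v,w)=\sum_{l\geq0}h_l(v)\,w^l. \]
Setting $w=0$ shows that $h_0=1$. For $j\leq n$, with $\xi=c_1(\cO(1))$ and $\PP^i\subset\PP^n$ a linear subspace, put
\[ \beta_j=\sum_{i+l=j}h_l(\xi)\cdot[\PP^i]\in\omega_j(\PP^n). \]
Since $\xi\cdot[\PP^i]=[\PP^{i-1}]$, this is $[\PP^j]$ plus an $\LL$-linear combination of the $[\PP^i]$ with $i<j$, whose coefficients do not depend on $n$.

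Let $\sE$ denote the $\bT$-bundle $(\cO_1(1),\dots,\cO_r(1))$ on any product of $r$ projective spaces. For $|m|\leq n$ put $\beta_m=\beta_{m_1}\times\dots\times\beta_{m_r}\in\omega_{|m|}((\PP^n)^r)$. Let $b_m^\bT\in\omega_{|m|,\bT}$ be the pushforward of $\beta_m\bullet\sE$ to the point, and let $b_m=\ind b^\bT_m$. These do not depend on $n$, and
\begin{equation}\label{eq:tri}
b^\bT_m\in[\Pi_m,\sE]+\sum_{m'<m}\LL\cdot[\Pi_{m'},\sE].
\end{equation}
\end{constr}

\subsection{The expansion of a $\bB$-bundle}
\begin{prop}\label{prop:borel}
Let $\sQ$ be a $\bB$-bundle on $Y\in\Sm_k$, and let $y\in\omega_*(Y)$. Then, integrally,
\[ y\bullet\sQ_\bG=\sum_m(x^my)\times b_m\quad\text{in }\oG(Y). \]
\end{prop}
\begin{proof}
It is enough to treat $y=1$. The case $y=[f:Y'\to Y]$ then follows by applying $f_*$ to the formula for $f^*\sQ$.

Choose $n\geq\dim Y$, and let $q:Z\to Y$ be the fiber product of the $r$ bundles $\PP(L_i^{-1}\oplus\cO^{n+1})$. Put $\xi_i=c_1(\cO_i(1))$. The components of the tautological inclusion $\cO_i(-1)\subset L_i^{-1}\oplus\cO^{n+1}$ are one section of $\cO_i(1)\otimes L_i^{-1}$, whose divisor we call $D_i$, and $n+1$ sections of $\cO_i(1)$. The $D_i$ meet transversely in
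\[ \iota:D=Y\times(\PP^n)^r\hookrightarrow Z. \]
The other $r(n+1)$ sections cut out, transversely, a section $\Sigma\simeq Y$ of $q$ which meets no $D_i$. Thus in $\Omega^*(Z)$
\[ [D]=\prod_i(\xi_i-_Fx_i),\qquad[\Sigma]=\prod_i\xi_i^{n+1}. \]
Since $x_i$ comes from $Y$, we have $x_i^{n+1}=0$, and so
\[ \xi_i^{n+1}=\xi_i^{n+1}-x_i^{n+1}=(\xi_i-_Fx_i)\cdot\Big(h(\xi_i,x_i)\sum_{j=0}^nx_i^j\,\xi_i^{n-j}\Big). \]
On $\PP^n$ we have $\xi^{n-j}=[\PP^j]$, so on $Y\times\PP^n$ the factor in large parentheses is $\sum_{j\leq n}x_i^j\times\beta_j$. Multiplying over $i$ and using the projection formula gives
\begin{equation}\label{eq:key}
[\Sigma]=\iota_*\sum_{|m|\leq n}x^m\times\beta_m\quad\text{in }\omega_*(Z).
\end{equation}

Let $\sQ'$ be the twist of $q^*\sQ$ along the $D_i$ given by Lemma~\ref{lem:twist}. On $\Sigma$ it is isomorphic to $\sQ$. On $D$ it is induced by $\pr_2^*\sE$, because $L_i(D_i)\simeq\cO_i(1)$. Therefore $q_*(-\bullet\sQ'_\bG)$ takes the left side of \eqref{eq:key} to $[\id_Y,\sQ_\bG]$, and the right side to $\sum_mx^m\times b_m$.
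\end{proof}

\begin{example}
For $\bG=\GG_m$ one finds $b_0=[\pt,\cO]$ and $b_1=[\PP^1,\cO(1)]-[\PP^1,\cO]$. For a line bundle $L$ on a smooth projective curve $C$, pushing the formula to the point gives $[C,L]=[C,\cO]+(\deg L)\,b_1$.
\end{example}

\section{Proof of the main results}\label{sec:proof}
\subsection{Proof of Theorem~\ref{thm:exp}}\label{ss:exp}
Let $z=[\pi:Y\to X,\sP]$, and take $p$ and $e$ as in Definition~\ref{defn:kappa}. Proposition~\ref{prop:borel}, applied to the $\bB$-bundle $\sP\to\sP/\bB$, gives
\[ [\id_Y,\sP]=(p_*e)\bullet\sP=p_*(e\bullet p^*\sP)=\sum_mp_*(x^me)\times b_m=\sum_m\kappa_m(\sP)\times b_m. \]
Now apply $\pi_*$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:main}
(i) We prove the stronger Theorem~\ref{thm:better}(i). By Lemma~\ref{lem:pair} there is a homomorphism
\[ \sigma:\oG(X)\ot\to\omega_*(X)\otimes_\LL\oG\ot,\qquad\sigma(z)=\sum_m\ip{\kappa_m}{z}\otimes b_m. \]
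Formula \eqref{eq:exp} for $X$ says that $\gamma^X_\bG\sigma=\id$. For $y\in\omega_*(X)$ and $z\in\oG$, the elements $\ip{\kappa_m}{z}\in\LL\ot$ are scalars. So Lemma~\ref{lem:pair} and formula \eqref{eq:exp} for the point give
\[ \sigma(y\times z)=\sum_my\,\ip{\kappa_m}{z}\otimes b_m=y\otimes\sum_m\ip{\kappa_m}{z}\,b_m=y\otimes z. \]
Thus $\sigma$ is inverse to $\gamma^X_\bG\ot$.

(ii) By \eqref{eq:exp} for $\bT$ and by \eqref{eq:tri}, the classes $[\Pi_m,\sE]$ generate the $\LL$-module $\oT$. The map $\vartheta_\bT$ takes them to a basis (Proposition~\ref{prop:top}(i)), so it is an isomorphism.

Conjugate homomorphisms $\bT\to\bG$ induce isomorphic bundles, so $\ind$ factors through the $W$-coinvariants. Consider
\begin{equation}\label{eq:comp}
(\oT)_\QQ/W\xrightarrow{\ \ind\ }(\oG)_\QQ\xrightarrow{\ \vartheta_\bG\ }\MU_*(B\bG(\CC))_\QQ.
\end{equation}
The first map is onto, since the $b_m$ generate its target by \eqref{eq:exp}. As $\vartheta$ is natural in the group, the composite is the isomorphism $(\vartheta_\bT)_\QQ/W$ followed by the isomorphism of Proposition~\ref{prop:top}(ii). Hence both maps in \eqref{eq:comp} are isomorphisms.\qed

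\subsection{Proof of Theorem~\ref{thm:coinv}}
The map $\gamma^X_\bT$ is $W$-equivariant, so Theorem~\ref{thm:main}(i) for $\bT$ and for $\bG$ reduces us to $X=\pt$. Surjectivity follows from \eqref{eq:exp}. Injectivity was just proved when $k$ embeds in $\CC$.

For general $k$, let $z$ be a cycle with $\ind z=0$ in $(\oG)_\QQ$. This vanishing involves finitely many cycles, isomorphisms and degenerations. Together with $\bT\subset\bG$ and $z$, they are defined over an algebraically closed subfield $k_0$ of finite transcendence degree over $\QQ$. Since $k_0$ embeds in $\CC$, the class of $z$ vanishes in the rational coinvariants over $k_0$. By base change it vanishes over $k$.\qed

\section{Better than rationally}\label{sec:better}
Part (i) of Theorem~\ref{thm:better} was proved in \S\ref{ss:main}. We now prove the other parts.

\subsection{Zariski-local triviality and projectivity}
\begin{proof}[Proof of Theorem~\ref{thm:better}(ii)]
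Every $\bG$-bundle in Section~\ref{sec:borel} is induced from $\bB$, and so is Zariski-locally trivial. Hence the $b_m$ are defined in $\oG^{Zar}$, and the proofs of Proposition~\ref{prop:borel} and Theorem~\ref{thm:exp} apply to $\oG^{Zar}$ unchanged. The map $z\mapsto\sum_m\ip{\kappa_m}{z}\times b_m$, from $\oG(X)\ot$ to $\oG^{Zar}(X)\ot$, is then the required inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:better}(iii)]
The element $\ip{x^j}{[\Pi_m,\sE]}$ equals $[\Pi_{m-j}]$ if $j\leq m$, and is zero otherwise. This matrix is unitriangular, so the $[\Pi_m,\sE]$ are linearly independent. By \eqref{eq:exp} and \eqref{eq:tri}, the $b_m^\bT$ are therefore a basis of $\oT$, with coordinate functions $\ip{x^m}{-}$.

By \eqref{eq:exp}, the map $z\mapsto\sum_m\ip{\kappa_m}{z}\,b_m^\bT$ is a $\Lambda$-linear section of $\ind:\oT\ot\to\oG\ot$. So $\oG\ot$ is a summand of a free module, and in particular is torsion-free. The kernel of the surjection $\oT\ot/W\to\oG\ot$ is torsion by Theorem~\ref{thm:coinv}, so it is exactly the torsion subgroup.
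\end{proof}

\subsection{The dual module}
\begin{na}
Duals, power series and limits are taken degree by degree. We use the completed localization
\[ \Omega^*(B\bG)\ot=\varprojlim_i\Omega^*(U_i/\bG)\ot. \]
Here $(U_i)$ is a good system in the sense of \cite{HM}: a suitably nested sequence of open subsets of representations, with free action, quasi-projective quotients, and complements of codimension tending to infinity. By \cite{HM}, the limit is independent of the system and agrees with the definition by the coniveau filtration in \cite{De}. Moreover, pullback along the affine space bundle $U_i/\bT\to U_i/\bB$ is an isomorphism. For $\bT$ one may take the quotients to be $(\PP^i)^r$, which gives $S=\Lambda\ps{t_1,\dots,t_r}$ with $t_j=x_j$.
\end{na}

\begin{proof}[Proof of Theorem~\ref{thm:better}(iv)]
By the proof of (iii), $f\mapsto\ip{f(x)}{-}$ identifies $S$ with the dual of $\oT\ot$. This respects the actions of $W$, both of which come from its action on $\bT$-bundles. Since $\Lambda$ is torsion-free, (iii) identifies the dual of $\oG\ot$ with $S^W$. Linear forms separate the elements of a projective module, which gives the description of the kernel.

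The restriction map $\Omega^*(B\bG)\ot\to S$ lands in $S^W$, because $U_i/\bT\to U_i/\bG$ is $W$-invariant. It is injective, because pullback along $p:U_i/\bB\to U_i/\bG$ has the left inverse $p_*(e\cdot-)$. Given $f\in S^W$, let $\varphi$ be the corresponding linear form on $\oG\ot$, and put $c=\sum_m\varphi(b_m)\kappa_m$. This sum is finite on each variety, so $c$ is a characteristic class, and $\ip{c}{-}=\varphi$ by \eqref{eq:exp}. The values of $c$ on the bundles $U_i\to U_i/\bG$ form an element of $\Omega^*(B\bG)\ot$. Its restriction $f'\in S$ satisfies $f'(x)=c(\sE_\bG)$ on each $\Pi_m$. So $f'$ and $f$ have the same pairing with each $[\Pi_m,\sE]$, and $f'=f$.
\end{proof}

\subsection{Completing the proof}
\begin{proof}[Proof of Theorem~\ref{thm:better}(v)]
The map $\vartheta_\bG\ot$ is injective, since it is rationally injective and its source is torsion-free. As $\vartheta_\bT$ is onto, it remains to show that $\MU_*(B\bT(\CC))\ot\to\MU_*(B\bG(\CC))\ot$ is onto.

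Represent a bordism class by a closed stably complex manifold $M$ with a smooth principal $\bG(\CC)$-bundle $P$. The flag bundle $p:M'=P/\bB(\CC)\to M$ is proper and has a complex vertical tangent bundle, so it has a Gysin map in $\MU^*$. The class $p_*a(x)-\tau\in\MU^0(M)$ vanishes at every point, and so is nilpotent, $M$ being a finite complex. Hence $1\in p_*\MU^*(M')\ot$ by the projection formula. By Poincar\'e duality, the fundamental class of $M$ comes from $\MU_*(M')\ot$. Finally, $M'\to M\to B\bG(\CC)$ factors up to homotopy through $B\bB(\CC)\simeq B\bT(\CC)$.
\end{proof}

\end{document}
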